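\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\oG}{\overline{G}}
\newcommand\op{\mathbin{\triangleleft}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[On finite quotients of structure groups]{On finite quotients of structure groups of Yang--Baxter solutions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,r)$ be a finite non-degenerate set-theoretic solution to the Yang--Baxter equation. Lebed and Vendramin showed that certain twisted powers of the generators of its structure group generate a normal free abelian subgroup of finite index, whose rank is the number of orbits of the structure rack, and that the quotient detects whether $X$ injects into the structure group. We give a short proof of this theorem, starting from the equation itself. It uses neither the bijective $1$-cocycle nor skew braces. The main step is that two permutations which commute with a transitive group and agree at one point are equal.
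\end{abstract}

\keywords{Yang--Baxter equation, structure group, structure rack, Coxeter-like group, injective solution, Cayley graph.}

\subjclass[2020]{16T25, 20N02, 20F05.}

\maketitle

\section*{Introduction}

Set-theoretic solutions to the \emph{Yang--Baxter equation} (YBE) have occupied algebraists and knot theorists since Drinfel$'$d \cite{Dri} drew attention to them. Throughout, a \emph{solution} is a bijection
\[r(x,y)=(\sigma_x(y),\tau_y(x))\]
of $X\times X$ satisfying the YBE, where $X$ is a finite set and all the $\sigma_x$ and $\tau_x$ are permutations of~$X$. Two objects come with it. One is the \emph{structure group}
\[G=\langle\, X \mid xy=\sigma_x(y)\tau_y(x),\ \ x,y\in X \,\rangle\]
of Etingof, Schedler, and Soloviev \cite{ESS}. The other is the \emph{structure rack} $(X,\op)$ \cite{Sol,LYZ}, which measures how far $r$ is from being involutive. Let $K$ be the number of orbits of this rack.

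Finite quotients of $G$ have been sought from the beginning of the theory. Lu, Yan, and Zhu \cite{LYZ} found an abelian normal subgroup of finite index, and Soloviev \cite{Sol} proved that its rank is~$K$. Finer quotients were built by Chouraqui--Godelle \cite{CG} and Dehornoy \cite{Deh} for involutive solutions, and by Gra\~na, Heckenberger, and Vendramin \cite{GHV} for racks with one orbit. The general case is the main theorem of Lebed and Vendramin \cite[Theorem~5.6]{LV}. It attaches to each $x\in X$ an explicit \emph{twisted power} $x^{[d_x]}\in G$, and asserts that
\begin{itemize}
\item these elements generate a normal free abelian subgroup $Z$ of rank $K$;
\item the group $\oG=G/Z$ is finite;
\item $X$ injects into $\oG$ exactly when it injects into $G$.
\end{itemize}

The proof in \cite{LV} has three stages. A bijective $1$-cocycle from $G$ to the structure group of $(X,\op)$ is constructed, with a criterion for it to descend to quotients. The theorem is proved for racks. Finally, $r$ is extended to words, and the crossings of twisted powers with generators are computed, using both $r$ and~$r^{-1}$, so that the result for racks can be carried back to~$G$. Later work handles such powers through regular submonoids \cite{JKV} or skew braces \cite{GV,CV,CPV}. That language shortens the last stage, but it presupposes the first one, since the addition of the structure skew brace is the bijective cocycle in another form.

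This paper proves the full theorem (Theorem~\ref{thm:main}) inside $G$, with no cocycle theorem, no reduction to racks, and no crossing formulas. Give the edge $g\to yg$ of the Cayley graph of $G$ the label $\tau_g(y)$ instead of~$y$, and let $L_x$ move each vertex along its outgoing edge labelled~$x$. The $L_x$ are permutations of $G$ which obey the rack relations and generate a transitive group, and $x^{[m]}=L_x^m(1)$. Now $L_x^{d_x}$ and the right multiplication by $x^{[d_x]}$ both commute with this group, and they agree at~$1$. Hence
\[L_x^{d_x}(g)=g\,x^{[d_x]}\qquad\text{for all } g\in G.\]
Everything is read off this identity:
\begin{itemize}
\item conjugating it shows that $Z$ is normal, abelian, and has $K$ generators;
\item counting edge labels gives the rank and the injectivity statement;
\item the pigeonhole principle gives the finiteness of~$\oG$.
\end{itemize}

Several ingredients are borrowed. The labelling is the \emph{guitar map} of \cite{Sol,LYZ,LV17} drawn on the Cayley graph; for involutive solutions it is the $I$-structure of Gateva-Ivanova and Van den Bergh \cite{GIVdB}. In skew brace terms, $L_x$ is an additive translation, and the identity above expresses that adding an element of the socle is the same as multiplying by it. The affine action used to count labels follows the pattern of \cite{ESS,Sol}. The final counting arguments are adapted from the rack case in \cite[Theorem~4.2]{LV}, and the pigeonhole step is the classical proof of Dietzmann's lemma \cite[14.5.7]{Rob}. Our contribution is to obtain the identity from transitivity alone, which removes the need for a second group law on~$G$.

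Section~\ref{s:racks} derives two standard lemmas from the YBE. Section~\ref{s:Cayley} introduces the permutations~$L_x$, and Section~\ref{s:quotients} proves the theorem. No outside result is used in these sections. Section~\ref{s:cocycles}, on which the proof does not depend, recovers the bijective cocycle as a by-product.

\section{Structure groups and structure racks}\label{s:racks}

Fix a solution $(X,r)$. The YBE is the relation $r_1r_2r_1=r_2r_1r_2$ on $X^3$, where $r_1=r\times\Id_X$ and $r_2=\Id_X\times r$. The natural map $\iota\colon X\to G$ need not be injective; we omit it from the notation when elements of $X$ are multiplied in~$G$.

The first and the last coordinates of the YBE give
\[\sigma_x\sigma_y=\sigma_{\sigma_x(y)}\sigma_{\tau_y(x)},\qquad\qquad \tau_y\tau_x=\tau_{\tau_y(x)}\tau_{\sigma_x(y)}.\]
So $\sigma$ extends to a left action of $G$ on $X$, and $\tau$ to a right action. For $g\in G$ we write $x^g=\tau_g(x)\in X$, so that $x^{gh}=(x^g)^h$. The intersection $N$ of the kernels of these two actions is a normal subgroup of $G$ of finite index.

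The \emph{structure rack} operation and its right translations are
\[x\op y=\rho_y(x)=\tau_y\sigma_{\tau_x^{-1}(y)}(x).\]
In terms of the bijection $\Phi(x,y)=(x^y,y)$ of $X^2$, this definition says that
\begin{equation}\label{eq:Phi}
\Phi r\Phi^{-1}(a,b)=(b\op a,\,a).
\end{equation}

The next two lemmas are known. For the first, see \cite{Sol,LYZ}. The second is part of \cite[Lemma~2.1]{LV}, and the formula for $T^{-1}$ in its proof appears in \cite{JP}.

\begin{lem}\label{lem:rack}
The maps $\rho_y$ are bijective, and for all $x,y,z\in X$ and $g\in G$,
\[(x\op y)^g=x^g\op y^g,\qquad\qquad (x\op y)\op z=(x\op z)\op(y\op z).\]
In particular, $\rho_{x^g}$ and $\rho_{x\op y}$ are conjugate to $\rho_x$ in $\Sym(X)$.
\end{lem}

\begin{proof}
Since $r$ is bijective, \eqref{eq:Phi} shows that every $\rho_a$ is. Consider the bijection $\Psi(x,y,z)=(x^{yz},y^z,z)$ of $X^3$, and put $s_i=\Psi r_i\Psi^{-1}$. By~\eqref{eq:Phi}, and because $r$ preserves the product of a pair in~$G$,
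\[s_1(a,b,c)=(b\op_c a,\,a,\,c),\qquad\qquad s_2(a,b,c)=(a,\,c\op b,\,b),\]
where $b\op_c a=\tau_c\bigl(\tau_c^{-1}(b)\op\tau_c^{-1}(a)\bigr)$. The YBE $s_1s_2s_1=s_2s_1s_2$ thus reads
\[\bigl((c\op a)\op_a(b\op_c a),\ b\op_c a,\ a\bigr)=\bigl((c\op b)\op_b a,\ b\op a,\ a\bigr).\]
By the middle coordinates, every $\op_c$ equals $\op$. That is, every $\tau_c$, and hence every $\tau_g$, is an automorphism of $(X,\op)$. The first coordinates then give the second identity. The two identities say that $\rho_{x^g}=\tau_g\rho_x\tau_g^{-1}$ and $\rho_{x\op y}=\rho_y\rho_x\rho_y^{-1}$.
\end{proof}

\begin{lem}\label{lem:T}
The map $T\colon X\to X$, $y\mapsto\tau_y^{-1}(y)$, is bijective.
\end{lem}

\begin{proof}
Given $x\in X$, put $w=\sigma_x^{-1}(x)$ and $y=x^w$. Then $r(x,w)=(x,y)$, so $w=y$ in~$G$. Hence $x^y=x^w=y$, that is, $T(y)=x$. Thus $T$ is onto, and $X$ is finite.
\end{proof}

\begin{notation}
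Let $K$ be the number of orbits in $X$ of the group generated by the~$\rho_y$; we call them \emph{rack orbits}. Index the standard basis of $\Z^K$ by the rack orbits, and let $e(x)$ be the basis vector of the orbit of~$x$.
\end{notation}

\section{Relabelling the Cayley graph}\label{s:Cayley}

For $x\in X$ and $h\in G$, define maps $L_x,R_h\colon G\to G$ by
\[L_x(g)=x^{g^{-1}}\,g,\qquad\qquad R_h(g)=gh.\]
In other words,
\begin{equation}\label{eq:edge}
L_{y^g}(g)=yg\qquad\text{for all } y\in X,\ g\in G.
\end{equation}
We think of $y^g$ as the label of the edge $g\to yg$.

\begin{lem}\label{lem:L}
The maps $L_x$ are permutations of $G$, and the group $\Lambda$ they generate is transitive on~$G$. For all $x,y\in X$ and $h\in G$,
\begin{equation}\label{eq:conj}
R_hL_xR_h^{-1}=L_{x^h},\qquad\qquad L_yL_xL_y^{-1}=L_{x\op y}.
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{eq:edge}, the preimages of $h$ under $L_x$ are the elements $y^{-1}h$, where $y\in X$ satisfies $y^{y^{-1}h}=x$. This condition reads $T(y)^h=x$, and has exactly one solution by Lemma~\ref{lem:T}. So $L_x$ is bijective. By~\eqref{eq:edge} again, $g$ and $yg$ always lie in the same $\Lambda$-orbit. Since $X$ generates $G$, there is only one orbit.

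The first relation holds because $L_{x^h}(gh)=x^{g^{-1}}gh=L_x(g)h$. For the second, take $a,b\in X$ and $g\in G$. Choose $x,y\in X$ with $(x^{yg},y^g)=(a,b)$, and put $(u,v)=r(x,y)$. By~\eqref{eq:Phi} and Lemma~\ref{lem:rack}, $(u^{vg},v^g)=(b\op a,a)$. So we have the labelled square
\[\xymatrix@C=1.6cm@R=.9cm{
yg \ar[r]^-{a} & xyg=uvg\\
g \ar[u]^-{b} \ar[r]_-{a} & vg \ar[u]_-{b\op a}}\]
which shows that $L_aL_b(g)=L_{b\op a}L_a(g)$.
\end{proof}

The two paths around this square carry labels from the same rack orbits. This allows us to count labels orbit by orbit.

\begin{lem}\label{lem:count}
There is a map $\theta\colon G\to\Z^K$ such that $\theta(1)=0$ and
\[\theta(L_x(g))=\theta(g)+e(x)\qquad\text{for all } x\in X,\ g\in G.\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:rack}, $G$ permutes the rack orbits, so it acts linearly on $\Z^K$ by $e(x)^g=e(x^g)$. For $y\in X$, consider the affine bijection $w\mapsto w\cdot y=w^y+e(y)$ of~$\Z^K$. Then
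\[(w\cdot x)\cdot y=w^{xy}+e(x^y)+e(y).\]
This expression is unchanged when $(x,y)$ is replaced by $r(x,y)$, since by~\eqref{eq:Phi} the pair $(a,b)=(x^y,y)$ becomes $(b\op a,a)$. We obtain a right affine action of~$G$ with linear part $w\mapsto w^g$. Put $\theta(g)=0\cdot g$. Then $\theta(yg)=e(y)\cdot g=e(y^g)+\theta(g)$, which is the claim by~\eqref{eq:edge}.
\end{proof}

\section{Finite quotients of structure groups}\label{s:quotients}

The \emph{twisted powers} of $x\in X$ are the elements
\[x^{[m]}=T^{m-1}(x)\cdots T(x)\,x\in G,\qquad\qquad x^{[0]}=1.\]
From $T(y)^y=y$ one gets $T^m(x)^{x^{[m]}}=x$ by induction on~$m$. So $L_x(x^{[m]})=x^{[m+1]}$ by~\eqref{eq:edge}, and
\begin{equation}\label{eq:powers}
x^{[m]}=L_x^m(1).
\end{equation}

\begin{defn}[{\cite[Definition~5.5]{LV}}]\label{def:degree}
Call a positive integer $d$ \emph{admissible} for $x\in X$ if
\begin{enumerate}
\item $d$ is even in case $\rho_x=\Id_X$;
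\item $\rho_x^d=\Id_X$;
\item $x^{[d]}\in N$.
\end{enumerate}
The \emph{degree} $d_x$ of $x$ is the least admissible integer. We put $z_x=x^{[d_x]}$.
\end{defn}

Admissible integers exist. Indeed, by~\eqref{eq:conj}, $L_x$ commutes with $R_h$ for all $h\in N$, so it permutes the finitely many cosets~$gN$. By~\eqref{eq:powers}, any even common multiple of the order of this permutation and the order of $\rho_x$ is admissible. Note also that the first two conditions force $d_x\geq2$.

\begin{thm}[Lebed--Vendramin]\label{thm:main}
For any solution $(X,r)$, the subgroup $Z$ of $G$ generated by the elements $x^{[d_x]}$, $x\in X$, is normal and free abelian of rank~$K$, and the group $\oG=G/Z$ is finite. Two elements of $X$ have the same image in $\oG$ if and only if they have the same image in~$G$. In particular, $X\to G$ is injective if and only if $X\to\oG$ is.
\end{thm}

The proof rests on one lemma.

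\begin{lem}\label{lem:key}
For all $x,y\in X$ and $g\in G$,
\[L_x^{d_x}=R_{z_x},\qquad\qquad z_{x\op y}=z_x,\qquad\qquad z_{x^g}=g^{-1}z_x\,g.\]
\end{lem}

\begin{proof}
Write $d=d_x$ and $z=z_x$. Since $\rho_x^d=\Id_X$ and $z\in N$, the relations~\eqref{eq:conj} show that both $L_x^d$ and $R_z$ commute with every $L_y$, hence with~$\Lambda$. Both send $1$ to~$z$, so both send $\lambda(1)$ to $\lambda(z)$ for every $\lambda\in\Lambda$. As $\Lambda$ is transitive, $L_x^d=R_z$.

Conjugating this equality by $L_y$ and by $R_g$ gives $L_{x\op y}^d=R_z$ and $L_{x^g}^d=R_{g^{-1}zg}$. Evaluating at $1$, we find
\[(x\op y)^{[d]}=z,\qquad\qquad (x^g)^{[d]}=g^{-1}zg.\]
It remains to check that $x\op y$ and $x^g$ have degree~$d$. The two elements displayed lie in~$N$, and $\rho_{x\op y}$ and $\rho_{x^g}$ are conjugate to~$\rho_x$. So $d$ is admissible for $x\op y$ and for~$x^g$. Thus the permutations $\rho_y$ and $\tau_g$ of the finite set $X$ never increase the degree, and therefore they preserve it.
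\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Normality and commutativity.} The relation $g^{-1}z_xg=z_{x^g}$ shows that $Z$ is normal. For $g=z_y\in N$ it shows that $z_x$ and $z_y$ commute.

\emph{Rank.} Let $x_1,\dots,x_K$ represent the rack orbits. Since $z_{x\op y}=z_x$, every element of $Z$ has the form $z=z_{x_1}^{n_1}\cdots z_{x_K}^{n_K}$ with $n_i\in\Z$. By Lemmas~\ref{lem:key} and~\ref{lem:count}, $\theta(gz_x)=\theta(L_x^{d_x}(g))=\theta(g)+d_x\,e(x)$ for all $g\in G$. Hence
\begin{equation}\label{eq:shift}
\theta(gz)-\theta(g)=\sum_{i=1}^K n_i\,d_{x_i}\,e(x_i)\qquad\text{for all } g\in G.
\end{equation}
So $z=1$ only when all the $n_i$ vanish, and $Z\cong\Z^K$.

\emph{Injectivity.} Suppose that $x,y\in X$ satisfy $x=yz$ in $G$, with $z\in Z$ written as above. We have $\theta(x)=\theta(L_x(1))=e(x)$, and likewise $\theta(y)=e(y)$. So for $g=y$ the left side of~\eqref{eq:shift} is $e(x)-e(y)$, whose coordinates lie in $\{-1,0,1\}$. As $d_{x_i}\geq 2$, all the $n_i$ vanish, and $x=y$ in~$G$. The converse is clear.

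\emph{Finiteness.} Since $Z\subseteq N$, the group $\Lambda$ commutes with $R_z$ for all $z\in Z$. So it acts transitively on the cosets~$gZ$, and $L_x^{d_x}=R_{z_x}$ fixes each of them. Every coset can therefore be written without inverses, as $L_{y_1}\cdots L_{y_n}(Z)$. Take $n$ minimal, and suppose that some $x$ occurs at least $d_x$ times among the~$y_j$. Using $L_xL_y=L_{y\op x}L_x$, move $d_x$ of the factors $L_x$ to the right end, starting with the rightmost one. This preserves the number of factors. The resulting block $L_x^{d_x}$ can be deleted, contrary to minimality. Thus $n\leq\sum_{x\in X}(d_x-1)$, and there are finitely many cosets.
\end{proof}

\begin{exa}
Let $(X,\op)$ be a finite rack and $r(x,y)=(y\op x,x)$. The action $\tau$ is trivial, so $L_x$ is the left multiplication by~$x$, and $x^{[m]}$ is the ordinary $m$-th power. The identity $L_x^{d_x}=R_{z_x}$ then says that $z_x$ is central. So the rack case needs no separate treatment.
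\end{exa}

\begin{exa}
Let $\psi$ be the transposition of $X=\{a,b\}$, and $r(x,y)=(\psi(y),\psi(x))$, as in \cite[Example~6.4]{LV}. Then $G=\langle a,b\mid a^2=b^2\rangle$, the rack is trivial, and $T=\psi$. The map $L_a$ multiplies elements of even length by $a$ on the left, and those of odd length by~$b$. One finds $z_a=ba$ and $z_b=ab$. Conjugation by either generator exchanges these two elements, so $Z\cong\Z^2$ is not central. Here $\oG\cong\Z/4\Z$.
\end{exa}

\begin{rem}
We used only that $N$ is normal, has finite index, and acts trivially via~$\tau$. Theorem~\ref{thm:main} remains true if any other subgroup with these properties is put in place of $N$ in Definition~\ref{def:degree}.
\end{rem}

\section{Bijective $1$-cocycles}\label{s:cocycles}

In \cite{LV}, twisted powers are first defined as preimages of ordinary powers under the bijective cocycle; the product formula we started from is \cite[Lemma~5.2]{LV}. To make the comparison independent of that paper, we recover both the cocycle and this description.

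Let $A=\langle\, X\mid ab=(b\op a)\,a,\ \ a,b\in X\,\rangle$. By Lemma~\ref{lem:rack}, the action $\tau$ extends to a right action $w\mapsto w^g$ of $G$ on $A$ by automorphisms. A map $J\colon G\to A$ is a \emph{$1$-cocycle} if $J(gh)=J(g)^hJ(h)$ for all $g,h\in G$.

\begin{pro}[\cite{Sol,LYZ,LV}]
There is a unique $1$-cocycle $J\colon G\to A$ with $J(x)=x$ for all $x\in X$. It is bijective, and it sends $x^{[m]}$ to the $m$-th power of $x$ in~$A$.
\end{pro}

\begin{proof}
A cocycle is determined by its values on generators. For existence, put $w\cdot y=w^y\,y$ for $w\in A$ and $y\in X$. As in Lemma~\ref{lem:count}, relation~\eqref{eq:Phi} shows that this defines a right action of $G$ on the set~$A$. With $J(g)=1\cdot g$ we have $w\cdot g=w^gJ(g)$, so $J$ is a cocycle and $J(x)=x$. By~\eqref{eq:edge},
\[J(L_x(g))=x\,J(g),\]
and with~\eqref{eq:powers} this gives the last assertion. By Lemma~\ref{lem:L}, $x\mapsto L_x$ defines a transitive left action of $A$ on~$G$, and the same formula gives $J(\alpha(1))=\alpha$ for all $\alpha\in A$. So the surjection $\alpha\mapsto\alpha(1)$ has $J$ as a left inverse, and both maps are bijective.
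\end{proof}

\begin{thebibliography}{GIVdB98}

\bibitem[CG14]{CG}
F.~Chouraqui and E.~Godelle, \emph{Finite quotients of groups of $I$-type}, Adv. Math. \textbf{258} (2014), 46--68.

\bibitem[CPV26]{CPV}
R.~Cascella, S.~Properzi, and A.~Van Antwerpen, \emph{Finiteness conditions on skew braces and solutions of the Yang--Baxter equation}, arXiv:2603.06177.

\bibitem[CV24]{CV}
I.~Colazzo and A.~Van Antwerpen, \emph{On the cabling of non-involutive set-theoretic solutions of the Yang--Baxter equation}, arXiv:2410.23821.

\bibitem[Deh15]{Deh}
P.~Dehornoy, \emph{Set-theoretic solutions of the Yang--Baxter equation, RC-calculus, and Garside germs}, Adv. Math. \textbf{282} (2015), 93--127.

\bibitem[Dri92]{Dri}
V.~G. Drinfel$'$d, \emph{On some unsolved problems in quantum group theory}, Quantum groups (Leningrad, 1990), Lecture Notes in Math. 1510, Springer, 1992, 1--8.

\bibitem[ESS99]{ESS}
P.~Etingof, T.~Schedler, and A.~Soloviev, \emph{Set-theoretical solutions to the quantum Yang--Baxter equation}, Duke Math. J. \textbf{100} (1999), 169--209.

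\bibitem[GHV11]{GHV}
M.~Gra\~na, I.~Heckenberger, and L.~Vendramin, \emph{Nichols algebras of group type with many quadratic relations}, Adv. Math. \textbf{227} (2011), 1956--1989.

\bibitem[GIVdB98]{GIVdB}
T.~Gateva-Ivanova and M.~Van den Bergh, \emph{Semigroups of $I$-type}, J. Algebra \textbf{206} (1998), 97--112.

\bibitem[GV17]{GV}
L.~Guarnieri and L.~Vendramin, \emph{Skew braces and the Yang--Baxter equation}, Math. Comp. \textbf{86} (2017), 2519--2534.

\bibitem[JKV19]{JKV}
E.~Jespers, {\L}.~Kubat, and A.~Van Antwerpen, \emph{The structure monoid and algebra of a non-degenerate set-theoretic solution of the Yang--Baxter equation}, Trans. Amer. Math. Soc. \textbf{372} (2019), 7191--7223.

\bibitem[JP24]{JP}
P.~Jedli\v{c}ka and A.~Pilitowska, \emph{Diagonals of solutions of the Yang--Baxter equation}, arXiv:2402.15652.

\bibitem[LV17]{LV17}
V.~Lebed and L.~Vendramin, \emph{Homology of left non-degenerate set-theoretic solutions to the Yang--Baxter equation}, Adv. Math. \textbf{304} (2017), 1219--1261.

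\bibitem[LV19]{LV}
V.~Lebed and L.~Vendramin, \emph{On structure groups of set-theoretic solutions to the Yang--Baxter equation}, Proc. Edinb. Math. Soc. (2) \textbf{62} (2019), 683--717. Statement numbers refer to arXiv:1707.00633.

\bibitem[LYZ00]{LYZ}
J.-H. Lu, M.~Yan, and Y.-C. Zhu, \emph{On the set-theoretical Yang--Baxter equation}, Duke Math. J. \textbf{104} (2000), 1--18.

\bibitem[Rob96]{Rob}
D.~J.~S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Graduate Texts in Mathematics 80, Springer, 1996.

\bibitem[Sol00]{Sol}
A.~Soloviev, \emph{Non-unitary set-theoretical solutions to the quantum Yang--Baxter equation}, Math. Res. Lett. \textbf{7} (2000), 577--596.

\end{thebibliography}

\end{document}
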